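\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Amplitude--frequency laws for field-induced coherence and chimera states\\
in a hybrid-coupled thermosensitive neuronal network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of thermosensitive FitzHugh--Nagumo rings indicate that a localized electric field creates chimera states at low frequency and has little effect at high frequency. This observation is replaced here by proved amplitude--frequency laws. Above an amplitude proportional to an explicit function $E_0(f)$, every bounded solution is coherent in the stimulated region. This holds at every frequency $f$ and every strength of electrical and chemical coupling, with a constant independent of the network size and of the region stimulated. For weakly coupled bistable or chaotic neurons, incoherent states survive up to a smaller multiple of $E_0(f)$, so the law is optimal up to a constant factor. For these neurons a strong field produces any prescribed arrangement of coherent and incoherent bins, including stable chimeras and chaotic chimeras with extensive entropy. At high frequency the critical amplitude grows as $f^3$, and the sharp constant is found for electrical coupling. When the intrinsic field feedback is destabilizing, switching on a sine field gives a second, transient route to coherence, with an amplitude only proportional to $f$.
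\end{abstract}

\maketitle

\section{Introduction}

The collective activity of neural tissue depends on which cells act together, and applied electric fields offer a way to change this from outside \cite{bikson}. A useful test of such control is the chimera state, in which a network of identical units splits into coherent and incoherent domains \cite{kuramoto,abrams}. Acting on a subset of the nodes can trigger these states \cite{gambuzza,muolo}.

Ma \textit{et al.} \cite{ma} added an electric-field variable to neuron models, and Simo \textit{et al.} \cite{simo} found that a localized field creates chimeras in Hindmarsh--Rose rings. Nguessap, Roque, and Ferreira combined this variable with the thermosensitive FitzHugh--Nagumo (FHN) neuron \cite{xu,single} and studied a ring with electrical and chemical synapses \cite{source}. They reported that a slow field makes the stimulated neurons coherent, that stimulating several regions gives multichimeras, and that a fast field is ineffective. A more recent study treats localized magnetic fields \cite{simo26}. The evidence for field-induced chimeras in these studies is numerical.

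Analytical work has addressed related questions. Entrainment by strong forcing goes back to the van der Pol equation \cite{cartwright}. Lee \textit{et al.} \cite{lee} designed inputs that keep a neuron in a contracting region for long enough. Bin \textit{et al.} \cite{bin} derived residence-time criteria for two-variable FHN neurons and extended the analysis to affinely coupled networks. Their residence-time condition is a hypothesis on the trajectories, which must occupy the same contracting region together. For fast forcing, averaging shows that the cubic nonlinearity is effectively flattened \cite{cubero,cerpa}.

These results leave three questions open for field-driven networks. First, which amplitude guarantees coherence at a given frequency, and does it grow with the network? Second, can a field-induced chimera last forever, and which shapes can it take? Third, is the failure at high frequency intrinsic, or can a larger amplitude compensate for it?

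This work answers these questions for the model of Ref.~\cite{source}. With $\Omega=2\pi f$ and the parameters defined in Sec.~\ref{sec:model}, the relevant amplitude is
\begin{equation}
E_0(f)=\frac{1+\Omega}{|r|}\sqrt{(\Omega^2+rk)^2+(c\beta\Omega)^2}.
\label{eq:E0}
\end{equation}
A large multiple of $E_0$ forces coherence of all bounded solutions in the stimulated region (Theorem~\ref{th:coh}). For frequencies bounded away from zero, the error also decays exponentially with depth (Theorem~\ref{th:exact}). For weakly coupled bistable or chaotic neurons, a small multiple of $E_0$ leaves incoherent states intact (Theorem~\ref{th:weak}), while a large one produces chimeras of any shape (Theorem~\ref{th:chim}). Theorem~\ref{th:sharp} gives the sharp high-frequency constant, and Theorem~\ref{th:onset} treats the response to switching the field on. The main step is to bound, from the stimulus parameters alone, the time that one reference trajectory spends near $x=0$. That one trajectory then controls all stimulated neurons. No simulations are used.

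\section{Model}
\label{sec:model}

Neuron $i$ of a ring of $N$ neurons obeys
\begin{equation}
\begin{aligned}
\dot x_i&=\mu x_i-\tfrac13x_i^3-y_i+I+A\cos(\omega t+\phi_1)+J_i+C_i,\\
\dot y_i&=c(x_i+\alpha-\beta y_i)+rE_i,\\
\dot E_i&=ky_i+\chi_iE_m\sin(\Omega t+\phi_2).
\end{aligned}
\label{eq:net}
\end{equation}
Here $x_i$ is the membrane potential, $y_i$ the recovery variable, and $E_i$ the intrinsic field. The field acts on an arbitrary set $S$ of $N_E$ neurons, whose indicator is $\chi_i$. The couplings are
\begin{equation}
J_i=d(x_{i+1}+x_{i-1}-2x_i),\qquad
C_i=\epsilon(x_i-x_s)\bar\Gamma_i,\qquad
\bar\Gamma_i=\frac1{2p-2}\sum_{2\le|j-i|\le p}\Gamma(x_j),
\end{equation}
with $\Gamma(x)=1/(1+e^{-\Lambda(x-\theta_s)})$. We assume $\mu,c,\beta,k,\Omega>0$, $d\ge0$, and $r\ne0$. The sign of $\epsilon$ and the phases $\phi_1,\phi_2$ are arbitrary.

This form covers the published versions of the model, in which $\mu=1-\xi$. Temperature enters through $(\alpha,\beta)=(a-be^{1/T},1)$ in Ref.~\cite{source} and through $(\alpha,\beta)=(a,be^{1/T})$ in Ref.~\cite{single}. The network equations of Ref.~\cite{source} have $r>0$, while its single-neuron equations carry the opposite sign. Both signs are treated here.

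A solution is \emph{bounded} if it is bounded for $t\ge0$, and \emph{entire} if it is defined and bounded on $\mathbb R$. We write $\|\cdot\|$ for the supremum over time and
$\av{h}=\limsup_{\tau\to\infty}\tau^{-1}\int_0^\tau h\,dt$.
The letter $K$ denotes positive constants that may change from line to line. They may depend on the neuron and synapse parameters and on upper bounds for $d$ and $|\epsilon|$. They do not depend on $N$, $p$, $S$, $E_m$, $f$, the phases, or the solution.

\section{Single-neuron dynamics}

\subsection{The field as an equivalent current}

The equations for $(y_i,E_i)$ are linear, with characteristic polynomial
\begin{equation}
P(s)=s^2+c\beta s-rk .
\end{equation}
It has no imaginary root, so each bounded $x_i$ on $\mathbb R$ determines exactly one bounded pair $(y_i,E_i)$. For this pair,
\begin{equation}
y_i=G*x_i-\chi_iB\sin\theta,\qquad B=\frac{|r|E_m}{|P(i\Omega)|},
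\label{eq:y}
\end{equation}
where $\theta=\Omega t+\text{const}$ and $G$ is the exponentially decaying kernel with transfer function $cs/P(s)$. If $r<0$, both roots of $P$ are stable and $G$ is causal. If $r>0$, the roots are $\lambda>0$ and $-\nu<0$, and $G$ is two-sided.

The field therefore acts as a current of amplitude $B$. Its strength is measured by
\begin{equation}
Y=\min\{B^{1/3},\,B/\Omega\}.
\end{equation}
The two entries are the voltage swings allowed by the cubic term and by the membrane capacitance. Since $Y\ge Y'$ is equivalent to $B\ge\max\{Y'^3,Y'\Omega\}$, and $B/(1+\Omega)=E_m/E_0$, the number $Y$ is large (small) exactly when $E_m/E_0$ is large (small), uniformly in $f$.

\begin{lemma}\label{lem:scalar}
For bounded $h$ and $\chi\in\{0,1\}$, the equation
$\dot x=-x-x^3/3+h+\chi B\sin\theta$
has exactly one entire solution $F_\chi[h]$, and
\begin{equation}
\|F_\chi[h]\|\le2\chi Y+(3\|h\|)^{1/3}.
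\end{equation}
The map $F_\chi$ is continuous under bounded, locally uniform convergence.
\end{lemma}

\begin{proof}
The difference $u$ of two solutions with inputs $h$ and $\tilde h$ satisfies $d|u|/dt\le-|u|+|h-\tilde h|$. This gives uniqueness and continuity. Next, $|x|$ decreases whenever $|x|^3>3(\|h\|+\chi B)$. Solutions started from zero at times tending to $-\infty$ therefore converge to an entire solution, with $\|x\|\le2\chi B^{1/3}+(3\|h\|)^{1/3}$. Finally, $\tilde x=x+\chi(B/\Omega)\cos\theta$ satisfies $\dot{\tilde x}=-x-x^3/3+h$. Its modulus decreases whenever it exceeds $\chi B/\Omega+(3\|h\|)^{1/3}$. Hence also $\|x\|\le2\chi B/\Omega+(3\|h\|)^{1/3}$.
\end{proof}

\subsection{Bistable and chaotic regimes}

Incoherent domains will be assembled from solutions of the isolated, field-free neuron. A family $\mathcal H$ of such solutions is \emph{hyperbolic} if it is uniformly bounded and the variational equations have exponential dichotomies on $\mathbb R$ with common constants \cite{coppel}. For $\hat x\in\mathcal H$ and bounded $h$, the equation
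\begin{equation}
\dot u=(\mu-\hat x^2)u-G*u+h
\label{eq:lin}
\end{equation}
then has a unique bounded solution $\mathcal Gh$. The kernel of $\mathcal G$ decays exponentially, uniformly over $\mathcal H$.

\begin{proposition}\label{prop:fam}
For either sign of $r$, the following hyperbolic families exist.

(i) If $|I|<\frac23\mu^{3/2}$ and $A$ is small, there are two periodic solutions $x^\pm$ with $\inf(x^+-x^-)>0$. They are exponentially stable if $r<0$.

(ii) On a nonempty open set of neuron parameters, the flow over a multiple $T_h$ of $2\pi/\omega$ has a horseshoe, that is, a hyperbolic set conjugate to the full shift on two symbols.
\end{proposition}

\begin{proof}
(i) For $A=0$, the two outer zeros of $\mu x-x^3/3+I$ give equilibria with $y=0$ and $m=x^2-\mu>0$. Their eigenvalues solve $(s+m)P(s)+cs=0$. No root is imaginary, because $\mathrm{Re}[cs/P(s)]=c^2\beta|s|^2/|P(s)|^2\ge0$ for imaginary $s$. For $r<0$ the coefficients are positive, and the Routh--Hurwitz condition $(c\beta+m)(c\beta m+c+|r|k)>m|r|k$ holds. Hyperbolic equilibria continue to hyperbolic periodic solutions for small $A$.

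(ii) We follow the approach of Wiggins and Holmes to slowly varying oscillators \cite{wiggins}. Take $I=\phi_1=0$ and put $\zeta=\alpha+rE/c$, so that $\dot\zeta=(rk/c)y$. With $\zeta$ frozen, elimination of $y$ gives
\[
\ddot x+(c\beta-\mu+x^2)\dot x+c(1-\beta\mu)x+\tfrac13c\beta x^3
=c\beta A\cos\omega t-A\omega\sin\omega t-c\zeta .
\]
For small $\gamma>0$ choose $c\beta=\mu$, $c=\mu^2-\mu\gamma^2$, $\omega=\gamma\sqrt\mu$, and $A=A_0\gamma^4$. At $\zeta=0$, the variables $X=x/\gamma$ and $\tau=\omega t$ give
\[
X''-X+\tfrac13X^3=\gamma\bigl(A_0\cos\tau-\mu^{-1/2}X^2X'\bigr)+O(\gamma^2).
\]
Along the homoclinic orbit $X_0=\sqrt6\,\mathrm{sech}\,\tau$, the Melnikov function is
\[
\int X_0'\bigl[A_0\cos(\tau+\tau_0)-\mu^{-1/2}X_0^2X_0'\bigr]d\tau
=\sqrt6\,\pi A_0\,\mathrm{sech}(\pi/2)\sin\tau_0-\frac{48}{5\sqrt\mu}.
\]
It has simple zeros for large $A_0$. By Melnikov's theorem \cite{gh}, for small $\gamma$ the periodic saddle near $X=0$ has transversally intersecting stable and unstable manifolds. Fix such $A_0$ and $\gamma$.

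The saddle continues to small $\zeta$. Let $\bar x(\zeta)$ and $\bar y(\zeta)$ be its mean values. The symmetry $(x,y,t)\mapsto(-x,-y,t+\pi/\omega)$ gives $\bar y(0)=0$. At $\zeta=0$, the derivative $\psi=\partial x/\partial\zeta$ is the periodic solution of $\psi''-\psi=-c/(\mu\gamma^2)$ with coefficients perturbed by $O(\gamma)$, so it is positive. Since $\beta\bar y=\bar x+\zeta$, we obtain $\bar y'(0)>0$.

For $rk=0$ these saddles form a normally hyperbolic curve of fixed points of the three-dimensional period map. Such a curve persists under small perturbations, and its stable and unstable manifolds and their fibers vary continuously in $C^1$ on compact pieces \cite{hps}. On the perturbed curve the map is
\[
\zeta\mapsto\zeta+\frac{2\pi rk}{c\omega}\,\bar y(\zeta)+o(rk)
\]
in the $C^1$ sense. It has a hyperbolic fixed point near $\zeta=0$, which attracts along the curve if $r<0$. In that case its stable manifold is close to the union of the frozen stable curves, and its unstable manifold is close to the frozen unstable curve at $\zeta=0$. These two sets meet transversally in $\mathbb R^3$, so the intersection persists. For $r>0$, reverse time. By the Smale--Birkhoff theorem, a transverse homoclinic point yields a horseshoe for an iterate, and horseshoes persist under small changes of all parameters \cite{gh}.
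\end{proof}

Assign a solution $\hat x_i\in\mathcal H$ to each site. For family (i) we alternate $x^+$ and $x^-$. For family (ii) we choose all symbols independently, with probability $1/2$ each. In both cases there is $\delta_*>0$ such that
\begin{equation}
\av{|\hat x_{j+1}-2\hat x_j+\hat x_{j-1}|}\ge\delta_*\qquad(1<j<N),
\label{eq:rough}
\end{equation}
almost surely in case (ii). For (i) this is immediate. For (ii), note that $x$ on a time interval determines $y$ and $E$ through Eq.~\eqref{eq:net}. The average of the expression in \eqref{eq:rough} over $[0,T_h]$ is thus a continuous function of three itineraries that is not identically zero. Birkhoff's theorem for the product Bernoulli shift gives the claim. By the same observation and compactness, there is $\Delta>0$ such that two horseshoe solutions with different symbols at time $0$ differ in $x$ by at least $\Delta$ somewhere in $[0,T_h]$.

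\section{Network dynamics and metrics}

We use the strength of incoherence (SI) and the discontinuity measure (DM) of Gopal \textit{et al.} \cite{gopal}, as in Ref.~\cite{source}. Fix a bin size $n\ge4$, let $N=nM$, and put $z_j=x_{j+1}-x_j$. Bin $m$ contains the differences $z_j$ with $n(m-1)<j\le nm$ and thus involves $n+1$ neurons. With $\bar z_m$ the mean over the bin, define
\begin{equation}
\sigma(m)=\Bigl\langle\Bigl[\frac1n\sum_j(z_j-\bar z_m)^2\Bigr]^{1/2}\Bigr\rangle .
\end{equation}
The bin is coherent if $\sigma(m)<\delta$, for a fixed threshold $\delta$. Then SI is the fraction of incoherent bins, and DM is half the number of boundaries between coherent and incoherent bins. A chimera has $0<\mathrm{SI}<1$. From the definition, for two successive differences in the bin,
\begin{equation}
\frac{\av{|z_j-z_{j-1}|}}{\sqrt{2n}}\le\sigma(m)\le\frac1{\sqrt n}\sum_l\av{|z_l|}.
\label{eq:sigma}
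\end{equation}

By Eq.~\eqref{eq:y}, entire solutions correspond to solutions of
\begin{equation}
x_i=F_{\chi_i}[H_i(x)],\qquad
H_i(x)=(1+\mu)x_i-G*x_i+I+A\cos(\omega t+\phi_1)+J_i+C_i,
\label{eq:fix}
\end{equation}
and $\|H_i(x)\|\le K(1+\max_j\|x_j\|)$.

\begin{lemma}\label{lem:bounds}
(a) Entire solutions satisfy $\|x_i\|\le K(1+Y)$ for all $i$, and $\|x_i\|\le K(1+Y)^{1/3}$ for $i\notin S$. Bounded solutions satisfy these bounds for large $t$.

(b) The fully stimulated ring has a spatially uniform entire solution $(x^*,y^*,E^*)$.

(c) If $r<0$, every solution is bounded.
\end{lemma}

\begin{proof}
(a) With $X=\max_j\|x_j\|$, Lemma~\ref{lem:scalar} gives $\|x_i\|\le2\chi_iY+K(1+X)^{1/3}$. Both bounds follow. By the Arzel\`a--Ascoli theorem, any sequence of translates of a bounded solution, by times tending to infinity, has a subsequence converging locally uniformly to an entire solution with shifted phases. This proves the last claim.

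(b) For $X=K(1+Y)$ with $K$ large, the map \eqref{eq:fix} sends the spatially uniform continuous functions of norm at most $X$ into themselves. In the topology of locally uniform convergence this set is closed and convex, the map is continuous, and its image is equicontinuous and hence relatively compact. The Schauder--Tychonoff theorem gives a fixed point.

(c) The $(y_i,E_i)$ system is stable, so $|y_i(t)|$ and $|E_i(t)|$ are at most $K\sup_{s\le t}|x_i(s)|$ plus a constant depending on the data and the field. The cubic term then prevents $\max_i|x_i|$ from reaching a sufficiently large new maximum.
\end{proof}

\subsection{Dynamics without external field or with a weak field}

Fix one of the families of Proposition~\ref{prop:fam}. The next lemma continues its members to weak coupling, in the spirit of Refs.~\cite{bunimovich,mackay,bick}. It allows the remaining neurons to be driven strongly and assumes nothing about their stability.

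\begin{lemma}\label{lem:shadow}
For every small $\rho>0$ there are $g_0,Y_0\in(0,1]$, independent of $N,p,S,f$, with the following property. Suppose that
\begin{equation}
d(1+Y)+|\epsilon|\le g_0 .
\label{eq:weakc}
\end{equation}
Let $\mathcal V$ be the complement of $S$ or, if $Y\le Y_0$, the whole ring. For any choice of $\hat x_i\in\mathcal H$, $i\in\mathcal V$, there is an entire solution with $\|x_i-\hat x_i\|\le\rho$ for $i\in\mathcal V$. For family (i) and $r<0$, all solutions starting close enough to it satisfy the same inequalities for $t\ge0$.
\end{lemma}

\begin{proof}
Put $u_i=x_i-\hat x_i$. Let $\mathcal D$ be the set of continuous functions with $\|u_i\|\le\rho$ on $\mathcal V$ and $\|x_i\|\le X=K(1+Y)$ off $\mathcal V$. Define a map by
\[
x_i\mapsto
\begin{cases}
\hat x_i+\mathcal G_i\bigl[-\hat x_iu_i^2-\tfrac13u_i^3+J_i+C_i+\chi_iB\sin\theta\bigr],&i\in\mathcal V,\\
F_1[H_i(x)],&i\notin\mathcal V,
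\end{cases}
\]
where $\mathcal G_i$ solves \eqref{eq:lin} for $\hat x_i$. Its fixed points are entire solutions.

Clearly $\|\mathcal G_i[B\sin\theta]\|\le KB$. Substituting $u=\tilde u-(B/\Omega)\cos\theta$ in \eqref{eq:lin} leaves a forcing of size $KB/\Omega$, so this norm is also at most $KB/\Omega$. For $Y\le1$ it is therefore at most $KY$. On $\mathcal V$ the image thus lies within $K(\rho^2+g_0+Y_0)$ of $\hat x_i$. This is at most $\rho/2$ if first $\rho$ and then $g_0,Y_0$ are small. Off $\mathcal V$, Lemma~\ref{lem:scalar} bounds the image by $2Y+K(1+X)^{1/3}\le X-1$, once the constant in $X$ is large. A fixed point exists as in Lemma~\ref{lem:bounds}(b).

For family (i) and $r<0$, the operators $G*$, $\mathcal G_i$, and $F_1$ are causal and damp initial displacements. Take a solution that starts near the fixed point, and extend it to $t<0$ by the past of the fixed point. While it stays in $\mathcal D$, it satisfies the fixed-point identities up to an error bounded by a constant times the initial displacement. The margins $\rho/2$ and $1$ prevent it from reaching the boundary of $\mathcal D$.
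\end{proof}

From now on fix such a $\rho$ with $\rho\le\min\{\delta_*/8,\Delta/3\}$, where $\Delta$ is needed only for family (ii).

\begin{theorem}\label{th:weak}
Let the neuron be as in Proposition~\ref{prop:fam}, and let $\delta<\delta_*/\sqrt{8n}$. If \eqref{eq:weakc} holds and $Y\le Y_0$, then for every $f$, $N$, and $S$ there is an entire solution with $\mathrm{SI}=1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:shadow} on the whole ring, with an assignment satisfying \eqref{eq:rough}. By \eqref{eq:sigma}, every bin has $\sigma(m)\ge(\delta_*-4\rho)/\sqrt{2n}>\delta$.
\end{proof}

\subsection{Dynamics with external electric field}

\subsubsection{With hybrid coupling}

We return to arbitrary neuron parameters and coupling strengths, and assume $Y\ge1$. We first show that the reference solution $x^*$ crosses small voltages quickly.

\begin{lemma}\label{lem:dwell}
There is a constant $K_0$ such that, if $R\ge1$, $0<\eta\le1$, and $B\eta\ge K_0(R^3+Y)$, then in each half-period between zeros of $\sin\theta$ the time spent in the band $|x^*|\le R$ is at most
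\begin{equation}
t_R=\frac{\pi\eta}{\Omega}+\frac{4R}{B\eta}.
\end{equation}
\end{lemma}

\begin{proof}
In the band, Eq.~\eqref{eq:y} and Lemma~\ref{lem:bounds} give $|\dot x^*-B\sin\theta|\le\frac12K_0(R^3+Y)$ for a suitable $K_0$. The part of the half-period with $|\sin\theta|<\eta$ has length at most $\pi\eta/\Omega$. On the remaining interval, $\dot x^*$ has a fixed sign and modulus at least $B\eta/2$ throughout the band. Hence $x^*$ crosses the band at most once, in a time at most $4R/(B\eta)$.
\end{proof}

For any solution, put $(u_i,v_i,w_i)=(x_i-x^*,\,y_i-y^*,\,E_i-E^*)$. For $i\in S$ the field cancels, and
\begin{equation}
\dot u_i=-q_iu_i-v_i+h_i,\qquad
\dot v_i=c(u_i-\beta v_i)+rw_i,\qquad
\dot w_i=kv_i,
\label{eq:diff}
\end{equation}
where
\begin{align}
q_i&=\tfrac13\bigl(x_i^2+x_ix^*+x^{*2}\bigr)\ge\max\bigl\{\tfrac14x^{*2},\ \tfrac1{12}u_i^2,\ \tfrac14(x_i+x^*)^2\bigr\},
\label{eq:q}\\
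h_i&=(\mu+\epsilon\bar\Gamma_i)u_i+d(u_{i+1}+u_{i-1}-2u_i)+\epsilon(x^*-x_s)\bigl(\bar\Gamma_i-\Gamma(x^*)\bigr).
\label{eq:h}
\end{align}
The first bound in \eqref{eq:q} shows that all stimulated neurons are strongly damped when $|x^*|$ is large, whatever their own states. An unstimulated neighbor has $|u_j|\le|x^*|+KY^{1/3}$ by Lemma~\ref{lem:bounds}. Since $0<\Gamma<1$,
\begin{equation}
|h_i|\le K\Bigl(\sum_{j\in S,\ |j-i|\le1}|u_j|+|x^*|+Y^{1/3}\Bigr).
\label{eq:hb}
\end{equation}
This holds at all times for entire solutions and at large times for bounded ones.

\begin{theorem}\label{th:coh}
For every $f>0$ and all $Y\ge K$, every bounded solution satisfies
\begin{equation}
\av{|x_i-x^*|}\le KY^{-2/9}\qquad(i\in S).
\end{equation}
Consequently, for each $\delta>0$ there is $Y_1$, independent of $N,p,S,f$, such that every fully stimulated bin is coherent when $Y\ge Y_1$.
\end{theorem}

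\begin{proof}
We add a field term to the usual FHN distance function (see, e.g., Ref.~\cite{bin}):
\begin{equation}
W_i=\frac{u_i^2}2+\frac{v_i^2}{2c}-\frac{rw_i^2}{2ck},\qquad
\dot W_i=-q_iu_i^2-\beta v_i^2+h_iu_i .
\label{eq:W}
\end{equation}
The form $W_i$ is indefinite for $r>0$, but we use only that it is bounded. Averaging gives $\av{q_iu_i^2}\le\av{|h_iu_i|}$.

Let $Q=\max_S\av{q_iu_i^2}$ and $U=\max_S\av{|u_i|}$. By \eqref{eq:q}, for $i\in S$,
\[
\av{u_i^4}\le12Q,\qquad \av{u_i^2}\le\sqrt{12Q},\qquad \av{|u_ix^*|}\le2\sqrt Q .
\]
Equation \eqref{eq:hb} now gives $Q\le K(\sqrt Q+Y^{1/3}U)$, and therefore
\begin{equation}
Q\le K(1+Y^{1/3}U).
\label{eq:Q}
\end{equation}

Apply Lemma~\ref{lem:dwell} with $R=Y^{1/3}$ and $\eta=Y^{-1/3}$. Its hypothesis holds for large $Y$, because $B\eta\ge Y^{8/3}$. Since $B/\Omega\ge Y$, the fraction of time spent in the band is at most $\Omega t_R/\pi\le3Y^{-1/3}$. Outside the band, $|u_i|\le2(q_iu_i^2)^{1/2}/R$. Inside it we use H\"older's inequality. Thus
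\[
U\le2Y^{-1/3}\sqrt Q+(3Y^{-1/3})^{3/4}(12Q)^{1/4}.
\]
By \eqref{eq:Q}, the number $\tilde U=Y^{1/3}U$ satisfies
\[
\tilde U\le K(1+\tilde U)^{1/2}+KY^{1/12}(1+\tilde U)^{1/4}.
\]
Hence $\tilde U\le KY^{1/9}$, which is the stated bound. By \eqref{eq:sigma}, a fully stimulated bin has $\sigma(m)\le K\sqrt n\,Y^{-2/9}$.
\end{proof}

Away from $f=0$ the estimate holds pointwise in time and improves with depth. Let $L=1$ if $\epsilon=0$, and $L=p$ otherwise. Define the depth of $i\in S$ as $n_i=\lceil\mathrm{dist}(i,S^c)/L\rceil$.

\begin{theorem}\label{th:exact}
For each $\Omega_0>0$ there is $Y_2$, independent of $N,p,S$, such that for $\Omega\ge\Omega_0$ and $Y>Y_2$ every bounded solution satisfies
\begin{equation}
\limsup_{t\to\infty}|x_i-x^*|\le(Y_2/Y)^{n_i/2}\qquad(i\in S).
\end{equation}
If all neurons are stimulated, the uniform solution is the only entire solution, and every bounded solution converges to it.
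\end{theorem}

\begin{proof}
Constants may now depend on $\Omega_0$. By taking limits of translates of both the solution and $x^*$, it suffices to bound $\|u_i\|$ for entire solutions. Define
\[
(\mathcal Th)(t)=\int_{-\infty}^t\exp\Bigl(-\frac14\int_s^tx^{*2}\Bigr)h(s)\,ds .
\]
Use Lemma~\ref{lem:dwell} with $R=Y^{1/2}$ and $\eta=(R\Omega/B)^{1/2}\le Y^{-1/4}$. Its hypothesis holds for large $Y$, since $B\eta\ge\Omega_0^{1/2}Y^{7/4}$. We obtain $t_R=(\pi+4)\eta/\Omega\le KY^{-5/4}$ and $\Omega t_R/\pi\le1/2$. In any interval of length $\ell$, the time spent outside the band is therefore at least $\ell/2-2t_R$. It follows that
\[
\mathcal T1\le4t_R+8/R^2\le K/Y .
\]
Direct integration gives $\mathcal T(x^{*2})\le4$, so $\mathcal T|x^*|\le KY^{-1/2}$ by the Cauchy--Schwarz inequality.

For $i\in S$ we have $v_i=G*u_i$, and \eqref{eq:diff} and \eqref{eq:q} give $|u_i|\le\mathcal T(|h_i|+|v_i|)$. With $D=\max_S\|u_i\|$, Eq.~\eqref{eq:hb} yields $D\le K(D/Y+Y^{-1/2}+Y^{-2/3})$. Hence $D\le KY^{-1/2}$ for large $Y$.

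If all sites within distance $L$ of $i$ are stimulated, Eq.~\eqref{eq:h} and the Lipschitz continuity of $\Gamma$ give
$|h_i|\le K(1+|x^*|)\max_{|j-i|\le L}\|u_j\|$. Therefore
\[
\|u_i\|\le KY^{-1/2}\max_{|j-i|\le L}\|u_j\| .
\]
Induction on the depth proves the bound. If $S$ is the whole ring, the last inequality gives $D\le KY^{-1/2}D$, so $D=0$.
\end{proof}

Combining the estimates for the two domains gives permanent chimeras.

\begin{theorem}\label{th:chim}
Let the neuron and $\delta$ be as in Theorem~\ref{th:weak}. Let $Y\ge Y_1$, and assume \eqref{eq:weakc}. Choose any nonempty proper set $\mathcal M$ of bins, and stimulate exactly the neurons involved in them. For every $f$ and $N$ there are entire solutions whose coherent bins are exactly those of $\mathcal M$. They have
\begin{equation}
\mathrm{SI}=1-|\mathcal M|/M,\qquad \mathrm{DM}=\text{number of arcs of }\mathcal M .
\end{equation}

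(i) For the bistable family and $r<0$, an open set of initial conditions produces this pattern.

(ii) For the horseshoe family, almost every independent choice of itineraries for the unstimulated neurons is shadowed by such a chimera. These chimeras have at least $2^{(N-N_E)\ell}$ voltage histories of duration $\ell T_h$ that are pairwise $\Delta/3$-separated. Their entropy is thus at least $(N-N_E)\ln2/T_h$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:shadow} with $\mathcal V=S^c$ and an assignment satisfying \eqref{eq:rough}. The bins of $\mathcal M$ are coherent by Theorem~\ref{th:coh}. Every other bin has $n-1\ge3$ consecutive unstimulated interior neurons, so it is incoherent as in Theorem~\ref{th:weak}. Both arguments apply to the nearby solutions in Lemma~\ref{lem:shadow}, which proves (i). For (ii), every choice of $\ell$ symbols at each unstimulated site has positive probability, so it extends to an assignment satisfying \eqref{eq:rough}. Different choices give voltages that differ somewhere by at least $\Delta-2\rho\ge\Delta/3$.
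\end{proof}

Suppose that $S$ contains a whole bin. Let $E_c(f)$ be the least amplitude above which every bounded solution has all fully stimulated bins coherent. Theorems~\ref{th:weak} and \ref{th:coh} give the following law.

\begin{corollary}\label{cor:law}
For all neuron parameters and coupling strengths, $E_c(f)\le KE_0(f)$. If the neuron and $\delta$ are as in Theorem~\ref{th:weak} and $2d+|\epsilon|\le g_0$, then
\begin{equation}
K^{-1}E_0(f)\le E_c(f)\le KE_0(f)\qquad\text{for all }f>0 .
\end{equation}
Here $K$ depends on $\delta$ and $n$, but not on $N$, $p$, $S$, or $f$.
\end{corollary}

\subsubsection{Only electrical coupling}

At high frequency $E_0\sim\Omega^3/|r|$. Put $\kappa=B/\Omega\sim|r|E_m/\Omega^3$. Averaging replaces $\mu$ by $\mu-\kappa^2/2$, as is known for the FHN neuron \cite{cubero,cerpa}. We show that the vanishing of this coefficient gives the sharp condition for global synchronization of the network itself.

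\begin{theorem}\label{th:sharp}
Let $\epsilon=0$, and let all neurons be stimulated.

(a) For each $\kappa_0>\sqrt{2\mu}$ there is $\Omega_1$, independent of $N$, such that for $\Omega\ge\Omega_1$ and $\kappa\ge\kappa_0$ every bounded solution converges to the uniform solution.

(b) The constant $\sqrt{2\mu}$ cannot be lowered. If $I=A=0$ and $0<\kappa<\sqrt{2\mu}$, then for large $\Omega$ and sufficiently small $d$ the ring has nonsynchronous periodic solutions. They are stable if $r<0$.
\end{theorem}

\begin{proof}
(a) It suffices to show that $u_i\equiv0$ for entire solutions. If $\kappa$ and $\Omega$ both exceed a fixed constant, Theorem~\ref{th:exact} applies, so we may assume $\kappa\le K$. Lemma~\ref{lem:bounds} and Eq.~\eqref{eq:y} then give
\[
\tfrac12(x_i+x^*)=m_i-\kappa\cos\theta,\qquad\|m_i\|+\|\dot m_i\|\le K .
\]
Set $\psi_i=\Omega^{-1}\bigl(\frac14\kappa^2\sin2\theta-2\kappa m_i\sin\theta\bigr)$. Expanding the last bound in \eqref{eq:q} gives
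\[
q_i\ge\tfrac12\kappa^2+\dot\psi_i-K/\Omega .
\]
In \eqref{eq:W} replace $u_i^2$ by $e^{2\psi_i}u_i^2$, and let $W$ be the sum over $i$. We have $e^{2\psi_i}=1+O(1/\Omega)$ and $\sum_iu_i(u_{i+1}+u_{i-1}-2u_i)\le0$. Therefore
\[
\dot W\le-\Bigl(\frac{\kappa^2}2-\mu-\frac K\Omega\Bigr)\sum_iu_i^2-\Bigl(\beta-\frac K\Omega\Bigr)\sum_iv_i^2 .
\]
Both brackets are positive for large $\Omega$. Since $W$ is bounded, $u_i$ and $v_i$ are square integrable on $\mathbb R$. As $\dot u_i$, $\dot v_i$, and $\ddot v_i$ are bounded, $u_i$, $v_i$, and $\dot v_i$ tend to zero as $t\to\pm\infty$. So does $w_i$, by \eqref{eq:diff}. The monotone function $W$ thus vanishes at both ends and is identically zero. This forces $u_i=v_i=0$, and then $w_i=0$.

(b) For one neuron, subtract from $(y,E)$ its periodic linear response to the field, and replace $x$ by $x+\kappa\cos\theta$. The new vector field depends on $t$ and $\Omega$ only through $\theta$. Its average is the field-free neuron with $\mu-\kappa^2/2>0$ in place of $\mu$, which has two hyperbolic equilibria by Proposition~\ref{prop:fam}(i). By the averaging theorem \cite{gh}, they continue for large $\Omega$ to hyperbolic periodic orbits of the same stability type. At $d=0$ the ring therefore has $2^N$ hyperbolic periodic orbits, of which only two are synchronous. All of them persist for small $d$.
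\end{proof}

\subsubsection{Switching on the field}

For $r>0$ the root $\lambda$ of $P$ is unstable, and solutions need not be bounded. We now treat arbitrary initial data in this case, with hybrid coupling of any strength. The field $E_m\sin\Omega t$ starts at $t=0$, as in Ref.~\cite{source}. Its integral $E_m(1-\cos\Omega t)/\Omega$ has a nonzero mean, which leads to a second control parameter,
\begin{equation}
Z=\frac{rE_m}{(\lambda+\nu)\Omega}.
\end{equation}

\begin{theorem}\label{th:onset}
Let $r>0$, $\phi_2=0$, $t_0>0$, and $\Omega\ge2/t_0$. Constants may depend on $t_0$ and on a bound for the initial values.

(a) If $Z\ge K$, then for all $i,j\in S$ and $t\ge t_0+2$,
\begin{equation}
x_i(t)\le-K^{-1}(Ze^{\lambda t})^{1/3},\qquad
|x_i(t)-x_j(t)|\le K(e^{\lambda t}/Z)^{1/3}.
\end{equation}
The stimulated neurons are thus silenced, and they agree to within $\delta$ at least until $t=\lambda^{-1}\ln(Z\delta^3/K^3)$.

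(b) If $Z\le1$, then on any fixed interval $[0,\tau]$ the field changes each $x_i$ by at most $K_\tau Z$, with $K_\tau$ independent of $N$ and $f$.
\end{theorem}

\begin{proof}
Let $(y^0,E^0)$ be the response of the linear $(y,E)$ equations to the field alone, from zero data. With $\Phi(t)=(e^{\lambda t}-e^{-\nu t})/(\lambda+\nu)$, integration by parts gives
\[
y^0(t)=\frac{rE_m}\Omega\int_0^t\Phi'(t-s)(1-\cos\Omega s)\,ds .
\]
We have $\lambda e^{\lambda t}/(\lambda+\nu)\le\Phi'(t)\le e^{\lambda t}$ and $\int_0^{t_0}(1-\cos\Omega s)\,ds\ge t_0/2$. Put $V=(Ze^{\lambda t})^{1/3}$ and $c_1=\frac12\lambda t_0e^{-\lambda t_0}$. Then
\[
0\le y^0\le2V^3\quad(t\ge0),\qquad y^0\ge c_1V^3\quad(t\ge t_0).
\]
Variation of constants also gives
\[
|y_i-\chi_iy^0|\le Ke^{\lambda t}\Bigl(1+\int_0^te^{-\lambda s}|x_i(s)|\,ds\Bigr).
\]

(a) Let $Z\ge1$, and write $\dot x_i=-x_i^3/3-\chi_iy^0+g_i$. As long as $\max_i|x_i|\le K_1V$, with $K_1\ge1$, the last estimate implies $|g_i|\le KK_1Z^{-2/3}V^3$. At a first time of equality we would have $d|x_i|/dt\le(2+KK_1-K_1^3/3)V^3$, which is negative for large $K_1$, while $V$ increases. Hence, for all $t\ge0$,
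\begin{equation}
|x_i|\le KV,\qquad|g_i|\le KZ^{-2/3}V^3 .
\label{eq:V}
\end{equation}

Let $c_2=(3c_1/4)^{1/3}$, $i\in S$, and $t\ge t_0$. For large $Z$, whenever $x_i\ge-c_2V$,
\[
\frac d{dt}(x_i+c_2V)\le\tfrac14c_1V^3-c_1V^3+KZ^{-2/3}V^3+\tfrac13c_2\lambda V\le-\tfrac12c_1V^3 .
\]
By \eqref{eq:V}, the quantity $x_i+c_2V$ becomes nonpositive within a time $K/V(t_0)^2\le1$, and it stays so. This proves the first bound.

For $t\ge t_0+1$ and $i,j\in S$, we now have $(x_i^2+x_ix_j+x_j^2)/3\ge c_2^2V^2$. The ratio $D=|x_i-x_j|/V$ therefore satisfies
\[
\dot D\le-c_2^2V^2D+KZ^{-2/3}V^2 .
\]
For $t\ge t_0+2$ this gives $D\le KZ^{-2/3}+K\exp(-c_2^2Z^{2/3})\le KZ^{-2/3}$, which is the second bound.

(b) The argument for \eqref{eq:V}, with $V=e^{\lambda t/3}$, bounds the driven and undriven solutions on $[0,\tau]$. In the variables $(x_i,\,y_i-\chi_iy^0,\,E_i-\chi_iE^0)$, their equations differ only by the term $\chi_iy^0$, which is at most $2Ze^{\lambda\tau}$. Gr\"onwall's inequality in the maximum norm completes the proof.
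\end{proof}

\section{Discussion}

Reference~\cite{source} mapped the effect of the field numerically at one amplitude and one network size. Corollary~\ref{cor:law} shows how amplitude and frequency combine, and that the required amplitude does not grow with the network. High frequencies are ineffective only at fixed amplitude. They give permanent coherence once the amplitude is raised in proportion to $f^3$. For $\mu=0.825$ and electrical coupling, the condition of Theorem~\ref{th:sharp} is asymptotically $|r|E_m/\Omega^3>\sqrt{1.65}\approx1.28$.

The two control parameters can be evaluated for the published network, which has $c=0.1$, $\beta=1$, $r=0.007$, $k=0.001$, and $E_m=1.5$. Full synchronization was reported at $f=0.02$, where $Y\approx0.80$ and $Z\approx0.83$. Incoherence was reported at $f=0.32$, where $Y\approx1.3\times10^{-3}$ and $Z\approx0.052$. Those runs last $2\times10^3$ time units, much less than $1/\lambda\approx1.4\times10^4$. This suggests that the bias created at switch-on contributes to the observed frequency cutoff, although it does not prove it.

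The proofs share the residence-time idea of Refs.~\cite{lee,bin}. Here the residence time is derived from the stimulus, and it is needed for a single scalar trajectory only. This is what permits partial stimulation, sigmoidal synapses, and bounds uniform in $N$. The comparison with Theorem~\ref{th:weak} shows that the resulting amplitude has the correct frequency dependence.

The results have the following limits. The constants and the exponent $2/9$ are not optimized, so the theorems do not certify individual runs at $E_m=1.5$. Theorems~\ref{th:coh}, \ref{th:exact}, \ref{th:sharp}(a), and \ref{th:onset} apply to the published neuron and coupling parameters. Theorems~\ref{th:weak} and \ref{th:chim} require weak coupling and the regimes of Proposition~\ref{prop:fam}, which are not shown to contain the simulated values $I=0.5$, $A=0.9$. The chaotic chimeras are built from saddle orbits and are not claimed to be attracting. For $r<0$ the long-time coherence results cover all solutions, whereas for $r>0$ they cover bounded solutions, and general data are handled by Theorem~\ref{th:onset}. Traveling waves are not treated.

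\section{Conclusions}

A sinusoidal field of amplitude proportional to $E_0(f)$ makes any stimulated domain of the hybrid-coupled thermosensitive ring coherent, for all bounded solutions, frequencies, and network sizes. For weakly coupled bistable or chaotic neurons this amplitude is also necessary up to a constant factor, and the field can create permanent chimeras with any prescribed pattern of bins. At high frequency, permanent coherence requires an amplitude of order $f^3$ for these neurons, while the transient coherence that follows switch-on for $r>0$ is obtained with an amplitude of order $f$.

\end{document}
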